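\documentclass[11pt]{extarticle}

\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[breaklinks]{hyperref}

\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pb}{{\mathbb P}}
\DeclareMathOperator{\ms}{mass}

\begin{document}

\title{An inverse theorem for the greedy bound \\ on one-dimensional packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite $D\subset\N$, the greedy algorithm finds a set of integers of density at least $1/(|D|+1)$ with no difference in $D$. We prove that for large $D$ this is nearly optimal only when almost all of $D$ is a progression $\{g,2g,\dots,\ell g\}$, with the best possible order of dependence. It follows that Weinstein's 1976 lower bound $2/k^2$ on the packing density of a $k$-point set is not asymptotically tight.
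\end{abstract}

\section{Introduction}

Let $S\subset\Z$ and $D\subset\N$ be finite and nonempty. We write $[x]=\{1,\dots,\lfloor x\rfloor\}$ and $g\cdot X=\{gx:x\in X\}$. The \emph{upper density} of $A\subset \Z$ is $\limsup_{N\to\infty}\frac{|A\cap[-N,N]|}{2N+1}$. This paper compares the following three parameters.

\begin{itemize}
\item The \emph{packing density} $d_p(S)$ is the supremum of the upper densities of the sets $A\subset\Z$ for which the translates $S+a$, $a\in A$, are pairwise disjoint.

\item A set $A\subset\Z$ is \emph{$D$-avoiding} if $(A-A)\cap D=\emptyset$. The \emph{Motzkin density} $\mu(D)$ is the supremum of the upper densities of such sets.

\item We let $\ell(D)$ be the largest $\ell\in\N$ such that $g\cdot[\ell]\subset D$ for some $g\in\N$.
\end{itemize}

The first parameter is a special case of the second, since $d_p(S)=\mu((S-S)\cap\N)$. If we build a $D$-avoiding set from left to right, then each chosen point forbids only $|D|$ later ones. In the other direction, a $D$-avoiding set has at most one point in each translate of $\{0,g,\dots,\ell g\}$. Therefore
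\begin{equation}\label{eq:greedy}
\ell(D)+1\le \frac1{\mu(D)}\le |D|+1 .
\end{equation}

The study of $\mu(D)$ was proposed by Motzkin and begun by Cantor and Gordon~\cite{CG}. Exact values are known for special families, see~\cite{Liu,NS}. For example, the packing density of three-point sets was found by Liu and Zhu~\cite{LZ}, and again by Frankl, Kupavskii and Sagdeev~\cite{FKS} in their solution of the Schmidt--Tuller conjecture.

For arbitrary $k$-point sets, \eqref{eq:greedy} gives the bound $d_p(S)\ge 2/k^2$ of Weinstein~\cite{Wein}. Sets that pack badly come from difference bases: Golay's construction~\cite{Gol} gives $d_p(S)\le 2.646/k^2$ for large $k$, and this constant was lowered to about $2.639$ in~\cite{GGTW}. The gap between the bounds is pointed out in~\cite{FKS}. R\'edei and R\'enyi~\cite{RR} showed that difference bases cannot reach the constant $2$, see also~\cite{BT}. This leaves open whether sets of some other kind can, and to our knowledge Weinstein's constant has not been improved.

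Our main result is that a long progression is the only reason for the greedy bound to be nearly tight.

\begin{Theorem}[Inverse theorem for the greedy bound]\label{thm:main}
There are absolute constants $c>0$ and $n_0$ such that every finite $D\subset\N$ with $|D|\ge n_0$ satisfies
\begin{equation*}
\frac1{\mu(D)}\le (1-c)|D|+c\,\ell(D)+1 .
\end{equation*}
\end{Theorem}

Together with~\eqref{eq:greedy}, this determines the loss in the greedy bound up to a constant factor, for every large $D$:
\begin{equation*}
c\big(|D|-\ell(D)\big)\ \le\ |D|+1-\frac1{\mu(D)}\ \le\ |D|-\ell(D).
\end{equation*}
In particular, a large set has $\mu(D)=1/(|D|+1)$ if and only if it is a dilate of $\{1,\dots,|D|\}$. The application to packings is as follows.

\begin{Theorem}[Weinstein's bound is not tight]\label{thm:pack}
There is an absolute constant $c'>0$ such that $d_p(S)\ge (2+c')/k^2$ for every $k\ge3$ and every $k$-element set $S\subset\Z$.
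\end{Theorem}

We use a compactness argument, so we obtain no numerical values of $c$ and $c'$, and the optimal constants remain unknown. One cannot take $c>1/2$. Indeed, for $D=[L-1]\cup\{2L\}$ with $L\ge 3$, two consecutive gaps of a $D$-avoiding set add up to at least $2L+1$. When $\ell(D)$ is close to $|D|$, Proposition~\ref{prop:local} below gives $c=1/5$.

\subsection{Related results}

The number $1/\mu(D)$ is the fractional chromatic number of the distance graph on $\Z$ in which $x,y$ are adjacent when $|x-y|\in D$, see~\cite{CLZ}. The clique number of this graph exceeds $\ell(D)$. So Theorem~\ref{thm:main} is an analogue of Reed's bound $\chi\le\lceil(1-c)(\Delta+1)+c\omega\rceil$ from~\cite{Reed}, with $|D|$ in place of the degree $\Delta=2|D|$. Because of this factor of two, even the fractional bound $(\Delta+1+\omega)/2$ from~\cite{MR} is weaker than~\eqref{eq:greedy}. The bounds of Martinsson~\cite{Mar} and of Dhawan, Nguyen and Rathi~\cite{DNR} for degenerate graphs do improve on~\eqref{eq:greedy}, but only when the neighbourhoods are sparse.

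For the ordinary chromatic number, Zhu conjectured that the value $|D|+1$ forces a clique of size $|D|$. Barajas and Serra~\cite{BS} confirmed this for $|D|=4$, but there are examples with clique number $|D|-1$, see~\cite{OS}. Theorem~\ref{thm:main} settles the fractional version of this problem for large $D$.

Most of our work goes into the following qualitative statement.

\begin{Theorem}[Stability]\label{thm:stab}
For every $\delta>0$ there is $\varepsilon>0$ such that every sufficiently large finite $D\subset\N$ with $\mu(D)\le(1+\varepsilon)/|D|$ satisfies $\ell(D)\ge(1-\delta)|D|$.
\end{Theorem}

We deduce Theorems~\ref{thm:main} and~\ref{thm:pack} from it in Section~\ref{sec:local}, and prove it in Section~\ref{sec:stab} in four steps. A randomised greedy algorithm shows that $D$ splits into additively structured parts. A second construction shows that there is only one part. An exchange argument then finds a long progression in $D$. Finally, we run the greedy algorithm inside a random lattice-like set and use the fact that degrees are integers.

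We quote the theorems of Balog--Szemer\'edi--Gowers, Freiman and Croot--Sisask. We also borrow several standard ideas: Sturmian sequences, random partitions by least labels (Broder's min-hashing), the Caro--Wei random ordering, and averaging over lattices as in the Minkowski--Hlawka theorem.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:pack}}\label{sec:local}

Put $D_0=D\cup\{0\}$ and $\pm X=X\cup(-X)$. A $D$-avoiding subset of $[N]$ can be repeated with period $N+\max D$, so it has at most $\mu(D)(N+\max D)$ elements. For the same reason, the supremum defining $\mu(D)$ may be taken over periodic sets.

We start with the case when $\ell(D)$ is close to $|D|$. It needs two constructions.

\begin{Lemma}\label{lem:pair}
Let $t\in\Z\setminus\pm D_0$, and let $D^{(t)}$ be the set of positive elements of $\pm D_0+\{-t,0,t\}$. Then $\mu(D)\ge2\mu(D^{(t)})\ge 2/(|D^{(t)}|+1)$.
\end{Lemma}
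\begin{proof}
If $A$ is $D^{(t)}$-avoiding, then $A$ and $A+t$ are disjoint and their union is $D$-avoiding.
\end{proof}

For $z\ge0$, let $w(z)$ be the sum of $\min(1,2/j)$ over all $j\in\N$ with $j\le z\le1.1j$. This sum has at most one term if $z<11$, and it is at most $0.2+2.2/z$ if $z\ge11$. Hence $w\le1$ everywhere and $w=0$ on $[0,1)\cup[1.5,2)$. Moreover, $w(z)$ is at most $2/3$, $1/2$ and $1/4$ for $z\ge2.5$, $z\ge4$ and $z\ge44$, respectively.

\begin{Lemma}\label{lem:sturm}
Let $M\in\N$ and $E=[M-1]\cup X$, where $X$ is a set of at most $M/20$ integers, each at least $M$. Then $1/\mu(E)\le M+\sum_{d\in X}w(d/M)$.
\end{Lemma}
\begin{proof}
Write the sum as $U_1+U$, where $U_1=|X\cap[M,1.1M]|$ is the contribution of $j=1$. Let $p(0)<p(1)<\cdots$ be the elements of $\N\setminus E$, and extend $p$ linearly between consecutive integers. For an integer $i\le\lceil U\rceil\le|X|$ we have $p(i)\le M+i+|X|\le1.1M$, and therefore $p(i)\le M+i+U_1$.

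Given $u\in[0,U]$, consider the set whose consecutive gaps are $p(\lfloor(i+1)u\rfloor-\lfloor iu\rfloor)$, $i\in\Z$. Each gap is $p(\lfloor u\rfloor)$ or $p(\lceil u\rceil)$, so it lies in $[M,1.1M]\setminus E$. The average gap is $p(u)\le M+U+U_1$. A sum of $j$ consecutive gaps equals $jp(m/j)$ for some integer $m$ with $|m-ju|<1$.

Suppose that such a sum equals a given $d\in X$. Then $2\le j\le d/M\le1.1j$. Since $p$ is strictly increasing, $d$ and $j$ determine $m$, and so they confine $u$ to an open interval of length $2/j$. These finitely many open intervals have total length at most $U$, and thus do not cover $[0,U]$. An uncovered $u$ gives an $E$-avoiding set.
\end{proof}

\begin{Proposition}\label{prop:local}
Let $\ell=\ell(D)$ and $s=|D|-\ell$. If $s\le\ell/60$, then $1/\mu(D)\le\ell+1+\frac45s$.
\end{Proposition}
\begin{proof}
Put $L=\ell+1$, and let $g\cdot[\ell]\subset D$, so that $gL\notin D$. For a large integer $H$, define $\varphi(gy+i)=y+Hi$, where $0\le i<g$. If $g\mid d$, then $\varphi(z+d)-\varphi(z)=d/g$. For any other $d\in D$, the quantity $|\varphi(z+d)-\varphi(z)|$ takes at most two values, both above $100L$. Let $D^*$ be the set of all the values arising from $d\in D$. Then $D^*=[L-1]\cup X$, where $|X|\le2s$ and all elements of $X$ exceed $L$. The preimage under $\varphi$ of a periodic $D^*$-avoiding set is $D$-avoiding and has the same density. Hence $\mu(D)\ge\mu(D^*)$.

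We bound $1/\mu(D^*)$ in two ways: by Lemma~\ref{lem:sturm} with $M=L$, and by Lemma~\ref{lem:pair} with $t=L$ followed by Lemma~\ref{lem:sturm} with $M=2L$. Averaging the bounds with weights $3/5$ and $2/5$ gives
\begin{equation*}
\frac1{\mu(D)}\le L+\sum_{d\in X}W(d/L),\quad\text{where}\quad W(z)=\tfrac35w(z)+\tfrac15\Big(w\big(\tfrac{z-1}2\big)+w\big(\tfrac z2\big)+w\big(\tfrac{z+1}2\big)\Big).
\end{equation*}
By the properties of $w$, we have $W\le\frac35+\frac15$ on $[1,3)$, $W\le\frac25+\frac25$ on $[3,4)$, and $W\le\frac3{10}+\frac15\cdot\frac73<\frac45$ on $[4,\infty)$. Moreover, $W\le\frac3{10}$ on $[100,\infty)$. So each of the $s$ elements of $D\setminus g\cdot[\ell]$ contributes at most $4/5$.
\end{proof}

We can now prove Theorem~\ref{thm:main}. Take $\varepsilon$ from Theorem~\ref{thm:stab} for $\delta=1/61$, and let $n=|D|$ be large. If $\mu(D)\le(1+\varepsilon)/n$, then Proposition~\ref{prop:local} applies. Otherwise $1/\mu(D)<n/(1+\varepsilon)$. In both cases the theorem holds with $c=\min\big(\frac15,\frac\varepsilon{1+\varepsilon}\big)$.

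For Theorem~\ref{thm:pack}, let $D=(S-S)\cap\N$, so that $k-1\le|D|\le\binom k2$. Let $\ell=\ell(D)$ and $g\cdot[\ell]\subset D$. We recall the argument of R\'edei and R\'enyi~\cite{RR}. With $\phi=3\pi/(2\ell+1)$,
\begin{equation*}
k^2\ge k^2-\Big|\sum_{a\in S}e^{i\phi a/g}\Big|^2=\sum_{a,b\in S}\Big(1-\cos\frac{\phi(a-b)}g\Big)\ge\sum_{|j|\le\ell}(1-\cos j\phi)=2\ell+1+\frac1{\sin(\phi/2)}\ge2.4\,\ell .
\end{equation*}
For large $k$, Theorem~\ref{thm:main} now gives $1/d_p(S)\le(\frac12-\frac c{12})k^2+1$. For each of the finitely many remaining $k\ge3$, the bound~\eqref{eq:greedy} gives $d_p(S)\ge2/(k^2-k+2)>2/k^2$. This proves Theorem~\ref{thm:pack}.

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

Assume that the theorem fails for some $\delta$. Then there is a sequence of sets $D$ such that
\begin{equation}\label{eq:seq}
n\coloneqq|D|\to\infty,\qquad n\mu(D)\to1,\qquad \ell(D)<(1-\delta)n.
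\end{equation}
Fix a non-principal ultrafilter on the indices of this sequence. Limits, $o(\cdot)$, boundedness and all inequalities are understood along the ultrafilter. Sets and their elements may depend on the index. Quantities called \emph{fixed}, including the small parameters $\sigma,\gamma,\eta,r,w$, do not. The \emph{mass} of a finite set $E$ is $\ms(E)=\lim|E|/n$.

A random subset $A$ of $\Z$ is \emph{stationary} if its law is translation invariant. Its \emph{intensity} is $\Pb(0\in A)$, and we put $\Gamma_A(d)=\Pb(0,d\in A)$. A stationary $D$-avoiding set has intensity at most $\mu(D)$.

\subsection{Splitting into structured parts}

The first lemma says that $D$ does not correlate with pseudorandom functions.

\begin{Lemma}\label{lem:mart}
Fix $K\ge4$. Let $u\colon\Z\to[-1,1]$ be supported on at most $2n$ points, and put $h(s)=\sum_{d\in D}u(d-s)$. Then, for an absolute constant $C$,
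\begin{equation*}
\frac1n\Big|\sum_{d\in D}u(d)\Big|\le C\Big(K^{-1/4}+K\,\frac{\|h\|_2}{n^{3/2}}\Big).
\end{equation*}
\end{Lemma}
\begin{proof}
Let $\beta=K/n$. Take a stationary $0$--$1$ process $(\xi_x)_{x\in\Z}$ in which, given the past, $\xi_x=1$ with probability
\begin{equation*}
p_x=\beta\cdot1_{\{L_x=0\}},\quad\text{where}\quad L_x=\sum_{d\in D}\xi_{x-d}.
\end{equation*}
It exists because every finite Markov chain has a stationary distribution. Its support is $D$-avoiding, so $\rho=\E\xi_0$ satisfies $\E L_0=\rho n\le1+1/K$. Hence $\Pb(L_0=0)=\rho/\beta\le2/K$. This gives $\rho n\ge1/2$ and
\begin{equation*}
\E|L_0-1|=\E L_0-1+2\Pb(L_0=0)\le5/K.
\end{equation*}
Also $\E(L_0-1)^2=O(K^2)$, since $L_0$ is dominated by a binomial variable of mean $K$.

The martingale differences $M_x=\xi_x-p_x$ are orthogonal and have variance $\rho(1-\beta)$. Let $V=\sum_e u(e)M_{-e}$. Using $\exp(z)\le1+z+z^2$ for $|z|\le1$ and conditioning successively, we get $\E\exp(\pm V/\sqrt K)\le\exp(2n\beta/K)=\exp(2)$. Thus $\E V^{16}=O(K^8)$. Since $|V|\le K^{3/4}+K^{-21/4}V^8$, the Cauchy--Schwarz inequality yields
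\begin{equation*}
|\E (L_0-1)V|\le 5K^{-1/4}+K^{-21/4}\cdot O(K)\cdot O(K^4)=O(K^{-1/4}).
\end{equation*}
On the other hand, substituting $\xi=M+p$ and using stationarity, we find
\begin{equation*}
\E(L_0-1)V=\rho(1-\beta)\sum_{d\in D}u(d)+\E\Big(p_0\sum_sh(s)M_s\Big).
\end{equation*}
The last term is at most $\beta\sqrt\rho\,\|h\|_2$ in absolute value. As $1/2\le\rho n\le2$, the lemma follows.
\end{proof}

A \emph{box} is a set $P=\{x_1e_1+\dots+x_je_j: x_i\in\Z,\ |x_i|\le N_i\}\subset\Z$ of fixed rank $j$ and of positive finite mass. The $k$-fold sumset $kP$ is covered by $k^j$ translates of $P$. Call boxes $P,P'$ \emph{equivalent} if $P+P'$ has finite mass. By Ruzsa's triangle inequality~\cite[Chapter~2]{TV}, this is an equivalence relation. Each class is closed under addition. If $P,P'$ are not equivalent, then
\begin{equation}\label{eq:transv}
\max_x|P\cap(P'+x)|\le\frac{|2P|\,|2P'|}{|P+P'|}=o(n).
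\end{equation}
To see this, fix one representation $p+p'$ of each element of $P+P'$. Then $(y,p+p')\mapsto(p+y,\,p'-y+x)$ is an injection from $(P\cap(P'+x))\times(P+P')$ to $2P\times2P'$.

The \emph{weight} of a class is the supremum of $\ms(D\cap P)$ over its boxes.

\begin{Corollary}\label{cor:parts}
{\rm(a)} The weights of all classes add up to $1$.

{\rm(b)} Let $\gamma>0$, and let $P$ be a box with $\ms(D\cap P)>0$. Every set $Y$ of positive mass that lies in a translate of $P$ has a subset $T$ of positive mass such that $|((D\cap P)+t)\setminus D|\le\gamma n$ for all $t\in T-T$.
\end{Corollary}
\begin{proof}
(a) The sum is at most $1$ by~\eqref{eq:transv}. Let $E\subset D$ have mass at least $\sigma>0$. Lemma~\ref{lem:mart}, with $u=1_E$ and a large $K$, shows that $d-e=d'-e'$ has $\Omega_\sigma(n^3)$ solutions with $d,d'\in D$ and $e,e'\in E$. By Cauchy--Schwarz, it also has $\Omega_\sigma(n^3)$ solutions with all four variables in $E$. The Balog--Szemer\'edi--Gowers theorem and Freiman's theorem~\cite[Chapters~2 and~5]{TV} together say that such a set $E$ has $\Omega_\sigma(n)$ elements in a generalised arithmetic progression of rank $O_\sigma(1)$ and size $O_\sigma(n)$. This progression lies in a box. Removing boxes one at a time, we cover all of $D$ except mass $\sigma$ by finitely many boxes. So the sum of the weights is at least $1-\sigma$.

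(b) The $L^2$ almost-periodicity theorem of Croot and Sisask~\cite[Section~1.2]{CS} states the following. If $X,X',Y$ are finite, $|X'+Y|\le K'|X'|$ and $0<\epsilon<1$, then there is $T\subset Y$ with $|T|\ge(2K')^{-9/\epsilon^2}|Y|$ such that translating $1_X*1_{X'}$ by any $t\in T-T$ changes it by at most $\epsilon|X|^{1/2}|X'|$ in the $\ell^2$-norm.

We use it with $X=D$ and $X'=-(D\cap P)$, so that $K'$ is bounded. For $u=1_{D\cap P}-1_{(D\cap P)+t}$, it gives $\|h\|_2\le\epsilon n^{3/2}$ in Lemma~\ref{lem:mart}. Since $\sum_{d\in D}u(d)=|((D\cap P)+t)\setminus D|$, it suffices to choose $K$ large and then $\epsilon$ small.
\end{proof}

\subsection{There is only one part}

We first describe how to remove long-range correlations from a stationary set. Let $P$ be a box and $\gamma>0$. Since $\ms(kP)$ grows polynomially in $k$, some box $Q=kP$ satisfies $|Q+3P|\le(1+\gamma)|Q|$. Give the integers independent uniform labels from $[0,1]$, and let $z(y)$ be the point of $y+Q$ with the least label. Then
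\begin{equation*}
\lambda(d)\coloneqq\Pb\big(z(0)=z(d)\big)=\frac{|Q\cap(Q+d)|}{|Q\cup(Q+d)|}
\end{equation*}
is at least $1-2\gamma$ on $3P$ and vanishes outside $2Q$. Given a stationary set $A$ of intensity $\rho$, take independent copies $A^z$, $z\in\Z$. The \emph{patched} set $\widetilde A=\{y:y\in A^{z(y)}\}$ is stationary of intensity $\rho$, and
\begin{equation}\label{eq:patch}
\Gamma_{\widetilde A}=\lambda\Gamma_A+(1-\lambda)\rho^2 .
\end{equation}

\begin{Proposition}\label{prop:one}
Some class has weight $1$.
\end{Proposition}
\begin{proof}
Otherwise, let $1>s_1\ge s_2\ge\cdots$ be the positive weights. Fix a small $\eta>0$, then $q\ge2$ with $s_1+\dots+s_q>1-\eta$, and then $0<\gamma<\min(s_q,\eta^2/q^2)$. The constants in $O(\cdot)$ below depend only on $s_1$.

We begin by treating each part separately. For $i\le q$, take a box $P_i$ in the $i$-th class with $\ms(D\cap P_i)>s_i-\gamma$. Let $Q_i,\lambda_i$ be as above, and put $D_i=D\cap(2Q_i+2P_i)$. Note that $|D_i\setminus P_i|\le\gamma n$. Among the $\lfloor\min(\gamma n,|P_i|/3)\rfloor$ smallest positive elements of $2P_i$, a set of positive mass lies in one translate of $P_i$. Corollary~\ref{cor:parts}(b), applied to this set, gives a set $T_i$ of positive mass such that
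\begin{equation*}
T_i-T_i\subset2P_i,\qquad|T_i-T_i|\le2\gamma n+1,\qquad|(D_i+t)\setminus D_i|\le2\gamma n\ \text{ for all }t\in T_i-T_i.
\end{equation*}
Let $\nu_i$ be the law of the difference of two independent uniform elements of $T_i$, and put $f_i=\nu_i*1_{\pm D_i}$. The sum of $f_i$ outside $\pm D_i$ is at most $4\gamma n$.

Scan $\N$ from left to right. Accept $x$ unless $x-a\in T_i-T_i$ for some accepted $a$, or the sum of $f_i(x-a)$ over the accepted $a$ is at least $\sqrt\gamma$. The accepted set is eventually periodic, and the reciprocal of its density is at most
\begin{equation*}
1+|T_i-T_i|+\sum_{d>0}\min\big(1,f_i(d)/\sqrt\gamma\big)\le(s_i+7\sqrt\gamma)n\eqqcolon1/\rho_i .
\end{equation*}
Extend its periodic part to $\Z$, and translate and thin it at random. We obtain a stationary set $A_i$ of intensity $\rho_i$ such that the sets $a+T_i$, $a\in A_i$, are disjoint and
\begin{equation}\label{eq:soft}
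\sum_{e\ne0}\Gamma_{A_i}(e)f_i(e)\le2\sqrt\gamma\,\rho_i .
\end{equation}
By disjointness, $\Gamma_{A_i+T_i}=|T_i|^2\,\Gamma_{A_i}*\nu_i$. In particular, $\rho_i^{-2}\Gamma_{A_i}*\nu_i$ is bounded.

Next we patch these sets, using $Q_i$ for the $i$-th one, with all choices independent. Let $A$ be the patched version of $A_1$. For $i\ge2$, let $W_i$ be the indicator of the patched version of $A_i+T_i$, divided by its mean $\rho_i|T_i|$. Each $W_i$ is bounded. Put
\begin{equation*}
\psi_1(d)=\rho_1^{-2}\sum_{e\ne0}\Gamma_A(e)\nu_1(d-e),\qquad\psi_i(d)=\E\,W_i(0)W_i(d)\quad(i\ge2).
\end{equation*}
By~\eqref{eq:patch}, every $\psi_i$ is bounded and equals $1$ outside $2Q_i+2P_i$. The sums $\sum_{\pm D_i}(1-\lambda_i)$ and $\sum(1-\lambda_i)f_i$ are $O(\gamma n)$. So~\eqref{eq:patch} and~\eqref{eq:soft} give
\begin{equation}\label{eq:psi}
\sum_{d\in\pm D_1}\psi_1(d)=O(\sqrt\gamma\,n),\qquad\sum_{d\in\pm D_i}\psi_i(d)\le\frac{1+2\sqrt\gamma}{\rho_i}+O(\gamma n)=\big(s_i+O(\sqrt\gamma)\big)n\quad(i\ge2).
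\end{equation}

Now we combine the parts. Let $W=W_2\cdots W_q$. By~\eqref{eq:transv}, the average of $W$ over $a+T_1$ has mean $1$ and variance $o(1)$. Call $a\in A$ \emph{good} if this average is at least $1-\gamma$. For each good $a$, independently choose $a^*\in a+T_1$ with probability proportional to $W$. For every $d$,
\begin{equation}\label{eq:pairs}
\sum_{b\ne0}\Pb(0\text{ and }b\text{ are good, and }b^*-0^*=d)\le(1-\gamma)^{-2}\rho_1^2\,\psi_1(d)\cdots\psi_q(d).
\end{equation}
Join distinct good points $a,b$ if $b^*-a^*\in\pm D_0$. The edge is \emph{major} if this difference lies in $\pm(D_2\cup\dots\cup D_q)$, and \emph{minor} otherwise. Condition on $0$ being good, which has probability $(1-o(1))\rho_1$. The sets $D_i$ have pairwise intersections of size $o(n)$, and they cover all but $2\eta n$ elements of $D$. Hence, by~\eqref{eq:psi} and~\eqref{eq:pairs}, the expected number of minor edges at $0$ is $O(\eta)$. The expected number of major edges at $0$ is at most $\Lambda+O(\eta)$, where $\Lambda=(1-s_1)/s_1$.

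Give the good points new independent uniform labels. Keep $a^*$ if $a$ has no minor edge and its label is less than those of its major neighbours. The kept points are distinct and form a stationary $D$-avoiding set. Given $A$, $W$ and $0^*$, the good points $b\neq 0$ are major neighbours of $0$ independently, with some probabilities $p_b$. These are uniformly $o(1)$, by~\eqref{eq:transv} and the boundedness of $W$. So $0$ beats all its major neighbours with probability
\begin{equation*}
\E\int_0^1\prod_b(1-tp_b)\,dt\ \ge\ \E\int_0^1e^{-(1+o(1))t\sum_bp_b}\,dt\ \ge\ \frac{1-e^{-\Lambda}}\Lambda-O(\eta),
\end{equation*}
by Jensen's inequality. Since $1/s_1=1+\Lambda$, we conclude that $n\mu(D)\ge(1+\Lambda)(1-e^{-\Lambda})/\Lambda-O(\eta)$. The first term exceeds $1$, because $e^\Lambda>1+\Lambda$. For small $\eta$ this contradicts~\eqref{eq:seq}.
\end{proof}

We call the class of weight $1$ the \emph{main} class. For $t\in\Z$, put $\|t\|=|(D+t)\setminus D|/n$. This function is even and subadditive. Let $B_r=\{t\in\Z:\|t\|\le r\}$.

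\begin{Corollary}\label{cor:one}
{\rm(a)} For each $r>0$, every subset of $D$ of positive mass contains a set $T$ of positive mass with $T-T\subset B_r$.

{\rm(b)} We have $B_{0.4}\subset\pm D_0$.

{\rm(c)} For each $\eta>0$, some box $P'$ of the main class satisfies $\mu(D\cap P')\le(1+\eta)/n$.
\end{Corollary}
\begin{proof}
Let $\gamma$ be sufficiently small, and take a box $P$ of the main class with $\ms(D\setminus P)<\gamma$. For (a), intersect the given subset with $P$ and use Corollary~\ref{cor:parts}(b).

For (b), note that $|D^{(t)}|\le(1+2\|t\|)n+1$. So any $t\in B_{0.4}\setminus\pm D_0$ would give $\mu(D)\ge2/(1.8n+2)$ by Lemma~\ref{lem:pair}.

For (c), take $P'=2Q$. If the claim fails, there is a stationary $(D\cap P')$-avoiding set $A$ of intensity $\rho=(1+\eta)/n$. By~\eqref{eq:patch}, $\sum_{d\in D}\Gamma_{\widetilde A}(d)\le3\gamma n\rho^2$. Deleting the left point of each forbidden pair in $\widetilde A$ gives $\mu(D)\ge\rho-3\gamma n\rho^2$, contrary to~\eqref{eq:seq}.
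\end{proof}

\subsection{Finding a long progression}

Under~\eqref{eq:seq}, the greedy algorithm nearly tiles the integers by translates of $D$. After some exchanges, a shift by one of the first elements of $D$ will rarely move a point into an earlier tile. This is the idea behind the next lemma.

\begin{Lemma}\label{lem:cone}
Fix $k\ge2$ and $\gamma>0$. Let $Y_1,\dots,Y_k$ be sets of positive mass, all lying among the $\lfloor\gamma n\rfloor$ smallest elements of $D$. If $Y_1+\dots+Y_k\subset B_\gamma$, then $Y_1$ meets $B_{(2k+2)\gamma}$.
\end{Lemma}
\begin{proof}
Let $N=n\max D$. We scan $y=1,\dots,N$, maintaining a $D$-avoiding set $A\subset[y]$ and the potential
\begin{equation*}
\Pi=\big|[y]\cup(A+D)\big|-(n+1)|A|,
\end{equation*}
which starts at $0$. If $y\notin A+D$, we add $y$ to $A$. If $y\in a+D$ for exactly one $a\in A$, and replacing $a$ by $y$ lowers $\Pi$ by at least $\gamma n$, we make this exchange. Otherwise we leave $A$ unchanged. The potential never increases, and its final value is at least $N-(n+1)\mu(D)(N+\max D)=-o(N)$. So there are $o(N/n)$ exchanges.

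From now on, $A$ is the final set and $A^+$ is the set of all points ever used. Then $[N]\subset A^++D_0$ and $|A^+|\,|D_0|\le(1+o(1))N$. Call $y\in[N]$ \emph{simple} if it has a unique representation $a(y)+d$ in $A^++D_0$, and moreover $a(y)\in A$ and $d\in D$. All but $o(N)$ points of $[N]$ are simple. Likewise, if $e(a)$ is the number of points of $a+D$ that are not simple, then $\sum_{a\in A}e(a)=o(N)$.

Let $a\in A$ and $t\in Y_i$, and suppose that $a+t$ is simple. At time $a+t$, the exchange of $a$ for $a+t$ was considered and rejected. Let $C$ be the union of $[a+t]$ and the sets $a'+D$ for all $a'\ne a$ present at that time. The set $(a+D)\setminus C$ contains all simple points of $a+D$ beyond $a+t$, so it has at least $n-\gamma n-e(a)$ elements. The rejection therefore implies $|(a+t+D)\cap C|\le2\gamma n+e(a)$. In particular, at most $2\gamma n+e(a)$ points $y\in a+D$ are such that $y+t$ is simple and $a(y+t)<a$.

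The proportion of $t\in Y_i$ for which $a+t$ is not simple is at most $e(a)/|Y_i|$, and $n/|Y_i|$ is bounded. Summing over $a\in A$, we see that for uniform $y\in[N]$ and $t\in Y_i$,
\begin{equation*}
\Pb\big(y\text{ and }y+t\text{ are simple, and }a(y)\le a(y+t)\big)\ge1-2\gamma-o(1).
\end{equation*}
Also, for simple $y$ and $y+s$ we have $a(y)=a(y+s)$ exactly when $y-a(y)+s\in D$. For any $0\le s\le k\max D$, this has probability $1-\|s\|+o(1)$.

Choose $t_i\in Y_i$ uniformly and independently. With probability at least $1-(2k+1)\gamma-o(1)$,
\begin{equation*}
a(y)\le a(y+t_1)\le\dots\le a(y+t_1+\dots+t_k)=a(y),
\end{equation*}
and then $a(y+t_1)=a(y)$. Hence $\E\|t_1\|\le(2k+1)\gamma+o(1)$.
\end{proof}

\begin{Proposition}\label{prop:ap}
There is $g\in\N$, depending on the index, with the following properties.

{\rm(a)} We have $g\cdot[r_0n]\subset D$ for some fixed $r_0>0$.

{\rm(b)} The quantity $\tau(r)=\lim\max_{|t|\le rn}\|gt\|$ tends to $0$ as $r\to0$.

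{\rm(c)} For each fixed nonzero $\alpha\in\Q/\Z$, the set $\{d\in D\cap[rgn]:d/g\equiv\alpha \pmod 1\}$ has mass zero for some $r>0$.
\end{Proposition}
\begin{proof}
Let $\gamma\le0.01$, and let $M$ be the $\lfloor\gamma n\rfloor$-th smallest element of $D$. One of the two halves of $[M]$ meets $D$ in positive mass. By Corollary~\ref{cor:one}(a), the set $B_{\gamma/2}\cap[M/2]$ has positive mass. Let $m_\gamma$ be its median, and let $Y$ be the set of its elements above $m_\gamma$.

Take any $h\in B_{1/4}$ with $|h|\le m_\gamma$. The sets $Y+h$ and $Y-h$ lie in $B_{0.4}\cap[M]$, and so in $D\cap[M]$ by Corollary~\ref{cor:one}(b). Their sumset lies in $B_\gamma$. By Lemma~\ref{lem:cone}, $\|y+h\|\le6\gamma$ for some $y\in Y$. We have shown that
\begin{equation}\label{eq:gap}
B_{1/4}\cap[-m_\gamma,m_\gamma]\subset B_{7\gamma}.
\end{equation}

Put $m=m_{0.01}$ and $\Sigma=B_{1/4}\cap[-m,m]$. By~\eqref{eq:gap}, the sum or difference of two elements of $\Sigma$ belongs to $\Sigma$ whenever it lies in $[-m,m]$. Hence $\Sigma=g\Z\cap[-m,m]$, where $g$ is the least positive element of $\Sigma$. As $\Sigma$ has positive mass, $m\ge r_0gn$ for some $r_0>0$. Now (a) follows from Corollary~\ref{cor:one}(b).

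For every $\gamma\le0.01$, the set $B_{1/4}\cap[\min(m,m_\gamma)]$ has positive mass and lies in $g\Z$. Therefore $m_\gamma\ge rgn$ for some $r=r(\gamma)>0$. By~\eqref{eq:gap}, this proves (b). It also shows that $\ms(D\cap[rgn])\to0$ as $r\to0$.

For (c), let $k$ be the order of $\alpha$, let $\gamma=1/(8k+8)$, and let $Y$ be the set in question. If $r\le r_0$ is small, then $Y$ lies among the $\lfloor\gamma n\rfloor$ smallest elements of $D$, and $kY\subset g\cdot[krn]\subset B_\gamma$. If $Y$ had positive mass, Lemma~\ref{lem:cone} would give a point of $Y$ in $\Sigma\subset g\Z$. This is impossible for $\alpha\ne0$.
\end{proof}

\subsection{Averaging over lattices}

For $\alpha\in\Q/\Z$, define $f_\alpha\colon(0,\infty)\to[0,1]$ almost everywhere by
\begin{equation*}
\int_0^vf_\alpha=\ms\{d\in D\cap[vgn]:d/g\equiv\alpha \!\!\pmod 1\}.
\end{equation*}
This is possible because the right-hand side is nondecreasing and $1$-Lipschitz in $v$. Let $s=1-\sum_\alpha\int f_\alpha\ge0$ be the remaining mass. Fix $K\in\N$, let $k_\alpha$ be the order of $K\alpha$ in $\Q/\Z$, and put
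\begin{equation*}
F_K(u)=\sum_\alpha\frac1{k_\alpha}f_\alpha\Big(\frac u{k_\alpha}\Big).
\end{equation*}
Then $\int F_K=1-s$, and $F_K\ge f_0=1$ on $(0,r_0)$.

\begin{Proposition}\label{prop:lattice}
For almost every $x>0$, we have $\sum_{j\ge1}F_K(j/x)+sx\ge\lfloor x\rfloor$.
\end{Proposition}
\begin{proof}
Fix $q\in\N$ and a compact interval $I\subset(q,q+1)$ of positive length. Let $x$ be uniform in $I$. For every measurable $G\ge0$, a change of variables gives
\begin{equation*}
\E\sum_{j\ge1}G(j/x)=\int_0^\infty G\kappa,\quad\text{where}\quad\kappa(u)=\frac1{|I|u^2}\sum_{j\in\N,\ j/u\in I}j.
\end{equation*}
The function $\kappa$ is bounded. As $I$ is arbitrary, it suffices to prove that $\int F_K\kappa+s\,\E x\ge q$. The constants in $O(\cdot)$ below depend only on $I$.

Fix $\eta>0$ with $(1-\eta)\min I>(1+\eta)q$, and take $P'$ from Corollary~\ref{cor:one}(c). The box $g\cdot\{-n,\dots,n\}$ is in the main class. So, by Ruzsa's covering lemma~\cite[Chapter~2]{TV}, $P'$ is covered by boundedly many translates of $g\cdot\{-2n,\dots,2n\}$. In particular, it meets boundedly many residue classes modulo $g$. Choose a small $r>0$, and then a much smaller $w>0$.

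We first approximate $D$ by progressions. Cut the positive part of each residue class modulo $g$ into \emph{cells} of $h=\lfloor rn\rfloor$ consecutive terms. Let $D'$ be the union of the cells that are more than half filled by $D$ and are not the first in their class. There are $O(1/r)$ such cells. Put $E=(D\cap P')\setminus(D'\cup g\cdot[3wn])$. Summing over all cells $C$, we have
\begin{equation*}
\sum_C\min(|C\cap D|,|C\setminus D|)\le\frac2h\sum_C|C\cap D|\,|C\setminus D|\le\frac2h\sum_{|t|<h}n\|gt\|\le(4\tau(r)+o(1))n.
\end{equation*}
Hence $\ms(D'\setminus D)$ and $\ms(E)$ tend to $0$ as $r\to0$, uniformly in $w$.

Let $b$ be uniform in $[g]$ and independent of $x$, and put
\begin{equation*}
\theta=\frac{x/n+Kb}g,\qquad T=\{y\in\Z:\{\theta y\}<x/n\},
\end{equation*}
where $\{\theta y\}$ is the fractional part. Almost surely $\theta$ is irrational, and then $T$ has density $x/n$. Since $\theta g\equiv x/n\pmod1$, no two points of $T$ differ by an element of $g\cdot[4wn]$.

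For $d\in\N$ and a fixed compact interval $J$, let $Z(d,J)$ be the number of integers in $\theta d+x\cdot J$. Call $d$ \emph{tame} if $v=\lim d/(gn)$ is finite and $d/g\equiv\alpha$ for a fixed $\alpha\in\Q/\Z$. Otherwise call it \emph{wild}. We claim that
\begin{equation}\label{eq:count}
\lim\E Z(d,J)=
\begin{cases}
\int_{v+J}\kappa(k_\alpha u)\,du&\text{if $d$ is tame and }v+J\subset(0,\infty);\\[3pt]
|J|\,\E x&\text{if $d$ is wild.}
\end{cases}
\end{equation}
Indeed, $\theta d=xd/(gn)+Kbd/g$. If $d$ is tame, the second term is uniform on $(\frac1{k_\alpha}\Z)/\Z$. So the limit is $\E\sum_jG(j/x)$, where $G$ is $1/k_\alpha$ times the indicator of $k_\alpha\cdot(v+J)$. If $d$ is wild, then either $d/(gn)$ or the order of $Kd/g$ in $\Q/\Z$ tends to infinity. In both cases, $\theta d$ is asymptotically uniform modulo $1$ and independent of $x$. This proves~\eqref{eq:count}.

Consider the two random variables
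\begin{equation*}
Z=\sum_{\text{cells }C\subset D'}Z\big(\min C,[-2w,r+2w]\big),\qquad R=\frac1{\lfloor wn\rfloor}\sum_{d\in E}Z\big(d,[-2w,2w]\big).
\end{equation*}
The cells of $D'$ with a wild first element contain at most mass $s$ of $D$. Thus~\eqref{eq:count} gives
\begin{equation}\label{eq:upper}
\lim\E Z\le\sum_\alpha\int f_\alpha(u)\kappa(k_\alpha u)\,du+s\,\E x+O\big(\ms(D'\setminus D)+w/r\big),
\end{equation}
and the sum over $\alpha$ equals $\int F_K\kappa$. To estimate $R$, consider the elements of $E\cap[3wgn]$ in those residue classes met by $P'$ that have bounded order modulo $g$. For small $w$ they have mass zero, by Proposition~\ref{prop:ap}(c). The formula~\eqref{eq:count} applies to every other $d\in E$, including one that maximises the expectation. Hence $\lim\E R=O(\ms(E))$.

It remains to bound $Z$ from below. Fix $x$ and $b$ with $\theta$ irrational. Say that $y\in T$ \emph{forbids} $y'\in T$ if $y'-y-gi\in D'$ for some integer $|i|\le wn$. Then $y'>y$, since $\min D'>gh$. Moreover, $y'=y+\min C+gj$ for some cell $C\subset D'$ and some integer $-wn\le j\le h+wn$. The condition $y'\in T$ says that
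\begin{equation*}
\{\theta y\}+\theta\min C+jx/n\in[m,m+x/n)
\end{equation*}
for an integer $m$. This $m$ lies in $\theta\min C+x\cdot[-2w,r+2w]$, and it determines $j$. So each point forbids at most $Z$ others. Greedily, we find $A\subset T\cap\N$ of lower density at least $x/(n(Z+1))$ in $\N$ in which no point forbids another.

Move each $y\in A$ to $y^*=y+g\xi_y$, where the $\xi_y$ are independent and uniform in $[wn]$. The new points are distinct and have no difference in $D'\cup g\cdot[3wn]$. Given $y^*$ and $d\in E$, at most one $y'\in A$ can be moved to $y^*+d$. Such a $y'$ differs from $y$, and it exists only if $Z(d,[-2w,2w])\ge1$. So $y^*$ is the left point of a pair with difference in $E$ with probability at most $R$. Deleting all such points, we obtain
\begin{equation*}
\frac{1+\eta}n\ge\mu(D\cap P')\ge\frac{x(1-R)}{n(Z+1)} .
\end{equation*}
If $R\le\eta$, this yields $Z+1>q$, and thus $Z\ge q$ because $Z$ is an integer. By Markov's inequality, $\lim\E Z\ge q-O(\ms(E)/\eta)$. Compare this with~\eqref{eq:upper}, and let $w\to0$ and then $r\to0$.
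\end{proof}

The inequality of Proposition~\ref{prop:lattice} is rigid: a suitable average of its slack is zero.

\begin{Lemma}\label{lem:rigid}
Let $s\ge0$ and $r_0>0$. Let $F\ge0$ be a measurable function on $(0,\infty)$ with $\int F=1-s$ and $F\ge1$ on $(0,r_0)$. If $\sum_{j\ge1}F(j/x)+sx\ge\lfloor x\rfloor$ for almost every $x>0$, then $s=0$ and $F=1_{(0,1]}$ almost everywhere.
\end{Lemma}
\begin{proof}
Let $\langle t\rangle$ be the distance from $t$ to the nearest integer. We use the Fourier series $\sum_{j\ge1}\sin^2(\pi jt)/j^2=\frac{\pi^2}2t(1-t)$, valid on $[0,1]$, and the identity $\sin^4y=\sin^2y-\frac14\sin^22y$. They give $\sum_{j\ge1}\sin^4(\pi jt)/j^2=\frac{\pi^2}4\langle t\rangle$.

Put $\epsilon=r_0/2$ and $V(x)=4\pi^{-2}x^{-3}\sin^4(\pi\epsilon x)$. Then $\int_0^\infty xV(x)\,dx=\epsilon$. For every integrable $G$, the substitution $u=j/x$ in each term gives
\begin{equation*}
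\int_0^\infty\sum_{j\ge1}G(j/x)\,V(x)\,dx=\int_0^\infty G(u)\,u\langle\epsilon/u\rangle\,du .
\end{equation*}
The factor $u\langle\epsilon/u\rangle$ is at most $\epsilon$, with equality for $u\ge r_0$. Take $G=F-1_{(0,1]}$, which is nonnegative on $(0,r_0)$. The function $\Phi(x)=\sum_jG(j/x)+sx$ is nonnegative by assumption, and
\begin{equation*}
\int\Phi V\le\epsilon\int G+\epsilon s=0 .
\end{equation*}
Hence $\Phi=0$ almost everywhere. For $x<1$ all terms of $\Phi(x)$ are nonnegative, so $s=0$ and $G=0$ on $(1,\infty)$. Now $G(u)=-\sum_{j\ge2}G(ju)$ shows that $G$ vanishes almost everywhere on $(\frac12,1)$, then on $(\frac14,\frac12)$, and so on.
\end{proof}

We are ready to complete the proof of Theorem~\ref{thm:stab}. By Proposition~\ref{prop:lattice} and Lemma~\ref{lem:rigid}, $F_K=1_{(0,1]}$ for every $K\in\N$. Taking first moments, we get
\begin{equation*}
\sum_\alpha\operatorname{ord}(K\alpha)\int_0^\infty uf_\alpha(u)\,du=\frac12\qquad\text{for every }K\in\N.
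\end{equation*}
Let $\alpha_0\ne0$. Passing from $K=1$ to $K=\operatorname{ord}(\alpha_0)$ increases none of the coefficients and decreases the coefficient of $\alpha_0$. So $f_{\alpha_0}=0$. Consequently $f_0=1_{(0,1]}$, that is, $|D\setminus g\cdot[n]|=o(n)$.

Finally, let $L$ be the least positive integer with $gL\notin D$. All but $o(n)$ elements of $D^{(gL)}$ lie in $g\cdot[n+L]$. Lemma~\ref{lem:pair} gives $\mu(D)\ge2/(n+L+o(n))$. Since $n\mu(D)\to1$, we get $\ell(D)\ge L-1\ge(1-o(1))n$. This contradicts~\eqref{eq:seq} and proves Theorem~\ref{thm:stab}.

\end{document}
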